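# The minimal speed problem for reaction–diffusion equations with a unimodal delayed birth function

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open problem whether the wave speeds of the monostable equation $u_t=u_{xx}-u+g(u(t-h,x))$, with $g$ unimodal, form a half-line. We show that in general they do not. For every $h>0$, every closed set that is bounded below and contains a half-line is, up to an affine map, the speed set of a smooth unimodal $g$. One equation can have a continuum of pushed fronts, each attracting some compactly supported initial datum, so a spreading speed need not exist either. In the opposite direction, we prove the half-line property and uniqueness of waves, for every delay, whenever $g'\le g'(0)$ above an explicit level.

## 1. Introduction

We study
$$u_t=u_{xx}-u+g(u(t-h,x)),\qquad h>0,\tag{1}$$
under the following hypothesis.

**(H)** $g\in C^1[0,\infty)$, $g(0)=0$, $g'(0)>1$, and $g'(u)=g'(0)+O(u^\alpha)$ at $0$ for some $\alpha>0$. There are $0<u_m<\kappa$ such that $g(u)>u$ on $(0,\kappa)$, $0<g(u)<u$ on $(\kappa,\infty)$, and $g$ is nondecreasing on $[0,u_m]$ and nonincreasing on $[u_m,\infty)$.

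A *wave* (or semi-wavefront) of speed $c>0$ is a bounded positive solution $\phi(x+ct)$ with $\phi(-\infty)=0$. Thus
$$\phi''-c\phi'-\phi+g(\phi(t-r))=0,\qquad r=ch.\tag{2}$$
It is a *wavefront* if $\phi(+\infty)=\kappa$. Put
$$\chi_\Lambda(z,c)=z^2-cz-1+\Lambda e^{-zch}.$$
There is $c_\#>0$ such that $\chi_{g'(0)}(\cdot,c)$ has positive zeros $\lambda_2\le\lambda_1$ exactly when $c\ge c_\#$. For $c>c_\#$ they are distinct and $\lambda_1'(c)>0$. We use the following known fact, which depends only on $g$ near $0$; see [17], [8, Proposition 1] and [12, Proposition 7.2].

**(F)** Every wave has $c\ge c_\#$. As $t\to-\infty$, it satisfies $\phi(t)\sim A|t|^ke^{\lambda t}$ and $\phi'/\phi\to\lambda$. Here $A>0$, $\lambda\in\{\lambda_1,\lambda_2\}$, $k\in\{0,1\}$, and $k=0$ if $c>c_\#$.

A wave is *pushed* if $c>c_\#$ and $\lambda=\lambda_1$. Let $\mathcal C$ be the set of wave speeds and $\mathcal P$ the set of speeds of pushed waves.

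### Previous results

If $g$ is increasing on $[0,\kappa]$, the classical theory [3] extends to (1): $\mathcal C=[c_*,\infty)$, waves are unique, only the minimal one can be pushed, and $c_*$ is the spreading speed [9, 13, 16].

If $g(u)\le g'(0)u$, then $\mathcal C=[c_\#,\infty)$ [11, 17]. Uniqueness is known when $|g'|\le g'(0)$ [1], and under the one-sided version of this bound [15].

When $g$ is neither monotone nor below its tangent at $0$, the existence of a minimal speed, in the sense that $\mathcal C=[c_*,\infty)$, is posed as an open problem in [7, 8, 14]. Ai [2] asked a related question for monotone fronts. The best result I know is due to Hasík, Kopfová, Nábělková and Trofimchuk [8]. They prove that $\mathcal C$ is a half-line if $\min_{[0,\kappa]}g'=g'(\kappa)<0$ and $|g'(\kappa)|he^{h+1}\le1$, in which case the waves are monotone. They also solve a piecewise linear model for all $h$, and suggest that the half-line structure could hold for unimodal $g$ in general.

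### New results

The set $\mathcal C$ is closed, is bounded below and contains a half-line (Lemma 1). Its shape is subject to no other restriction.

**Theorem 1.** *Let $h>0$. Let $\mathcal F\subset\mathbb R$ be closed, bounded below and contain a half-line. Let $\mathcal K$ be compact with $\partial\mathcal F\subset\mathcal K\subset\mathcal F$. Then there are $g\in C^\infty$ satisfying (H) and an increasing affine map $\iota$ such that*
$$\mathcal C=\iota(\mathcal F),\qquad \mathcal P=\iota(\mathcal K),$$
*and every wave is a wavefront.*

*Moreover, for every $n$ there is $g\in C^\infty$ satisfying (H), with exactly one critical point, for which $\mathcal C$ has at least $n$ components.*

**Theorem 2.** *Let $g$ be the function constructed for the first part of Theorem 1. For every $c\in\mathcal P$ there is a continuous, nonnegative, compactly supported initial datum whose solution satisfies*
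$$\sup_x|u(t,x)-\phi(ct-|x|)|\to0\qquad(t\to\infty),$$
*where $\phi$ is a pushed wavefront of speed $c$.*

Taking $\mathcal K$ to be an interval gives one equation whose compactly supported data spread at a continuum of different speeds. In these examples the speeds are large and close together. I make no claim about the stability of the fronts.

For the positive result, put
$$F(u)=e^{-h}\kappa+(1-e^{-h})g(u),\qquad m_h=F(F(u_m)).$$
Since $\kappa\le F(u_m)\le g(u_m)$, we have $m_h\ge g(g(u_m))$. Also $m_h\ge\kappa e^{-h}$.

**Theorem 3.** *Assume (H) and one of the following:*

*(a) $g'(u)\le g'(0)$ for all $u\ge m_h$;*

*(b) no wave falls below $u_m$ after first reaching it.*

*Then $\mathcal C=[c_*,\infty)$, and each speed carries exactly one wave up to translation. Moreover $\mathcal P=\{c_*\}$ if $c_*>c_\#$, and $\mathcal P=\emptyset$ otherwise.*

Condition (a) holds for every $h$ if $g(g(u_m))\ge u_m$, and for every $g$ if $h\le\ln(\kappa/u_m)$. It puts no bound on $g(u)/u$ at low densities and allows oscillating waves. Condition (b) covers the monotone waves of [8].

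The proof of Theorem 3 shows that a solution whose leading edge is steeper than that of a wave must escape to $+\infty$. This can fail if the wave returns to a region where $g$ increases steeply. For Theorem 1 we build a pushed front with a local minimum that rises with $c$. We then add a thin increasing layer to $g$ at the level of this minimum. The layer acts on the existence condition through an Abel transform, which we invert.

## 2. Preliminaries

Extend $g$ by $0$ to $u<0$. Solutions of (2) continue forward uniquely by steps. Let $z_-<0<z_+$ be the roots of $z^2-cz-1$, and put $K(t)=\min(e^{z_+t},e^{z_-t})/(z_+-z_-)$. A bounded solution on $\mathbb R$ satisfies
$$\phi=K*g(\phi(\cdot-r)),\qquad z_-\phi\le\phi'\le z_+\phi,\tag{3}$$
so it is positive unless it is zero. For any solution put
$$\Sigma[\phi]=\phi'(0)-z_-\phi(0)-\int_0^\infty e^{-z_+s}g(\phi(s-r))\,ds.$$
Integrating (2) gives
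$$\Phi(t):=\phi(t)+z_+\phi'(t)=z_+\Sigma[\phi]e^{z_+t}+\int_0^\infty e^{-s}g\big(\phi(t-r+s/z_+)\big)\,ds.\tag{4}$$
Hence, as $t\to+\infty$, the solution tends to $+\infty$, stays bounded, or tends to $-\infty$ according as $\Sigma[\phi]$ is positive, zero or negative. For $0<\tau\le r$ we also have
$$\phi(t)=e^{z_-\tau}\phi(t-\tau)+(1-e^{z_-\tau})\bar\Phi,\qquad e^{z_-\tau}\ge e^{-h},\tag{5}$$
where $\bar\Phi$ is a weighted mean of $\Phi$ over $[t-\tau,t]$.

For $c>c_\#$, Rouché's theorem shows that $\lambda_1$ is the simple rightmost zero of $\chi_{g'(0)}$. The standard contraction for the strong unstable manifold therefore gives a solution $\psi_c$, continuous in $c$, with $(\psi_c,\psi_c')\sim e^{\lambda_1t}(1,\lambda_1)$ at $-\infty$. Write $\Sigma(c)=\Sigma[\psi_c]$. This is a continuous function of $c$.

**Lemma 1.** *Let $0<\theta<\kappa$.*

*(a) Every wave has $\liminf_{+\infty}\phi>0$ and reaches $\theta$.*

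*(b) Let $g_n\to g$ uniformly and $c_n\to c>0$. Waves of $g_n$ with speed $c_n$ that first reach $\theta$ at $t=0$ have a subsequence converging in $C^1_{\rm loc}$ to a wave of $g$ with speed $c$.*

*(c) If $\Sigma(c)\ge0$, then $c\in\mathcal C$.*

*(d) $\Sigma(c)>0$ for all large $c$.*

*Proof.* The function $I(t)=c\phi-\phi'+\int_{t-r}^tg(\phi)$ satisfies $I'=g(\phi)-\phi$, and it is bounded when $\phi$ is.

(a) Fix $0<\delta<\min(\kappa,\phi(0))$. Suppose $\phi(b_n)\to0$ with $b_n>0$, and let $a_n$ be the last time before $b_n$ at which $\phi=\delta$. Then $c\delta\le I(a_n)\le I(b_n)$. But $I(b_n)\to0$ by (3), a contradiction. If $\phi$ stayed below $\theta$, then $I'$ would be bounded below by a positive constant near $+\infty$, which is impossible.

(b) By (3), a subsequence converges to a bounded solution with $\phi(0)=\theta$ and $\phi\le\theta$ on $(-\infty,0]$. Since $I$ is bounded, $\int_{-\infty}^0(g(\phi)-\phi)<\infty$. Uniform continuity gives $\phi(-\infty)=0$.

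(c) If $\Sigma(c)=0$, then $\psi_c$ is a wave. Otherwise, for large $n$, follow $\psi_c$ up to time $-n$, lower its derivative there by $j\ge0$, and continue by (2). The resulting value of $\Sigma$ is continuous in $j$ and negative for large $j$. So some $j_n>0$ gives a bounded function
$$\phi_n=K*g(\phi_n(\cdot-r))+j_nK(\cdot+n).$$
Here $j_nK(0)\le\psi_c(-n)\to0$. The proof of (a) shows that $\phi_n$ reaches $\theta$. Translate and pass to the limit as in (b).

(d) Let $\Lambda=\sup g(u)/u$, and take $c$ with $\chi_\Lambda(1,c)<0$. Then $\lambda_1>1$, so $U=\psi_c'-\psi_c$ is positive near $-\infty$. As long as $U>0$, we have $g(\psi_c(t-r))\le\Lambda e^{-r}\psi_c(t)$, and hence $U'\ge(c-1)U$. So $U$ stays positive and $\psi_c\to+\infty$. ∎

## 3. Proof of Theorem 3

Fix $\theta\in(0,u_m]$, and normalize solutions to first reach $\theta$ at $t=0$. A wave is *non-returning* if $\phi\ge\theta$ on $[0,\infty)$. For two solutions that increase from $0$ to $\theta$ with positive derivative, we call $\psi$ *steeper* than $\phi$ if its slope is strictly larger at every level in $(0,\theta]$.

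**Lemma 2.** *(a) Every wave has $\phi'>0$ on $(-\infty,0)$, and also at $0$ if it is non-returning.*

*(b) Of two distinct non-returning waves with the same speed, one is steeper than the other.*

*(c) Let $\phi$ be a non-returning wave of speed $c_0$. Let $\psi$ be a solution of speed $c\ge c_0$, positive near $-\infty$, with $\lim_{-\infty}\psi'/\psi>\lim_{-\infty}\phi'/\phi$. Then $\psi$ is steeper than $\phi$.*

*Proof.* We use sliding [4]. Let $\phi,\psi$ be waves of the same speed that first reach a level $u\le\theta$ at $t=0$, with $\lim_{-\infty}\psi/\phi\le1$. We claim that $\psi(t-s)\le\phi(t)$ for $t\le0\le s$.

Fix $s_0>0$. By (F), there is $L$ such that the inequality is strict for $t\le-L$ and $s\ge s_0$. It is also strict at $t=0$, and on $[-L,0]$ for large $s$. Now decrease $s$ to $s_0$. At a first contact, $d=\phi-\psi(\cdot-s)\ge0$ would have an interior zero while $d''-cd'-d\le0$. The strong maximum principle excludes this, and the claim follows.

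(a) Taking $\psi=\phi$ gives $v=\phi'\ge0$ on $(-\infty,0]$. Since $v''-cv'-v\le0$, we get $v>0$ for $t<0$. If $v(0)=0$, Hopf's lemma gives $\phi''(0)<0$, so $\phi$ returns.

(b) Suppose the slopes agree at some level, and normalize both waves at that level. By (F), their ratio has a limit in $[0,\infty]$ at $-\infty$, so the claim orders them. By Hopf's lemma they coincide.

(c) The slope of $\psi$ is larger at all small levels. Suppose there is a first level where the slopes agree, and let both functions reach it at $t=0$. Then $d=\phi-\psi>0$ for $t<0$, $d(0)=d'(0)=0$, and
$$d''-cd'-d=(c_0-c)\phi'+g(\psi(t-ch))-g(\phi(t-c_0h))\le0.$$
This contradicts Hopf's lemma. ∎

The next lemma replaces the comparison principle.

**Lemma 3.** *Let $\phi,\psi$ be solutions with speeds $c_0\le c$, decaying exponentially at $-\infty$, with $\psi$ steeper than $\phi$. Suppose $g'\le\Lambda$ on $[\theta,\infty)$, where $\Lambda\ge0$, and $\chi_\Lambda(\mu,c_0)\le0$ for some $\mu>0$. If $\phi\ge\theta$ on $[0,t]$, then*
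$$\psi(t)-\phi(t)\ge(\psi'(0)-\phi'(0))\,\Omega(t).$$
*Here $\Omega$ depends only on $c_0,h,\mu$, is positive on $(0,\infty)$, and tends to $+\infty$.*

*Proof.* Put $r_0=c_0h$, $w=\psi-\phi$, $W(t)=\int_0^tw$ and $U=w-\mu W$. Then $U(0)=0<U'(0)$. Work on an interval starting at $0$ on which $U\ge0$ and $\phi\ge\theta$. There $e^{-\mu t}W$ is nondecreasing, so $W\ge0$ and $w\ge0$.

For $s\le r_0$ we have $\psi(s-r)\le\phi(s-r_0)\le\theta$. Integrating both equations over $[0,t]$ therefore gives
$$w'\ge w'(0)+c_0w+W\qquad(t\le r_0).$$
For $t\ge r_0$, integrate both equations over $(-\infty,t]$. Dropping the nonnegative terms $(c-c_0)\psi$ and $\int_{t-r}^{t-r_0}g(\psi)$, we get
$$w'\ge c_0w+W+\int_0^{t-r_0}\big(g(\phi)-g(\psi)\big)+\int_{-\infty}^0\big(g(\phi)-\phi\big)-\int_{-\infty}^0\big(g(\psi)-\psi\big).$$
The last two integrals combine to
$$\int_0^\theta(g(u)-u)\left(\frac1{\phi'(\phi^{-1}(u))}-\frac1{\psi'(\psi^{-1}(u))}\right)du\ge0.$$
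The first integral is at least $-\Lambda W(t-r_0)\ge-\Lambda e^{-\mu r_0}W(t)$. In both ranges of $t$, the inequality $\chi_\Lambda(\mu,c_0)\le0$ now gives
$$U'\ge(c_0-\mu)U+w'(0)\mathbf 1_{[0,r_0]}.$$
Thus $U$ never returns to zero, and $U\ge w'(0)U_0$, where $U_0(t)=\int_0^{\min(t,r_0)}e^{(c_0-\mu)(t-s)}ds$. Take $\Omega(t)=\mu\int_0^te^{\mu(t-s)}U_0(s)\,ds$. ∎

Call a wave of speed $c_0$ *tame* if it is non-returning and there are $\Lambda,\mu$ as in Lemma 3.

**Proposition 4.** *If all waves are tame, the conclusions of Theorem 3 hold. Moreover $\Sigma(c)>0$ for $c>c_*$, and $\Sigma(c_*)=0$ if $c_*>c_\#$.*

*Proof.* By Lemma 1, $c_*=\min\mathcal C$ exists. Let $c>c_*$. By Lemmas 2(c) and 3, every solution of speed $c$ that is positive near $-\infty$ with decay rate $\lambda_1(c)$ tends to $+\infty$. Hence $c\notin\mathcal P$ and $\Sigma(c)>0$, so $c\in\mathcal C$. Lemmas 2(b) and 3 give uniqueness. If $c_*>c_\#$, then $\Sigma<0$ on $(c_\#,c_*)$ by Lemma 1(c). So $\Sigma(c_*)=0$ and $\psi_{c_*}$ is a wave. ∎

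Case (b) of Theorem 3 follows with $\theta=u_m$ and $\Lambda=0$. Case (a) follows with $\theta=\min(u_m,m_h)$ and $\Lambda=g'(0)$, by the next lemma. Maps like $F$ are a familiar source of a priori bounds; compare [10, 17].

**Lemma 5.** *If $\theta\le\min(u_m,m_h)$, every wave is non-returning.*

*Proof.* First we show $\phi\le F(u_m)$. Suppose $\sup\phi>\kappa$. Choose a maximizing sequence $t_n$ with $\phi'(t_n)\to0$ and $\limsup\phi''(t_n)\le0$. For large $n$, (2) gives $g(\phi(t_n-r))>\kappa$, so $\phi(t_n-r)<\kappa$. Now (5) and $\Phi\le g(u_m)$ give the bound.

Suppose $m=\inf_{t\ge0}\phi<\theta$. By Lemma 1, $m>0$. Put $\ell=\min\{\theta,g(m),g(F(u_m))\}$. By unimodality and (4), $\Phi\ge\ell$ on $[r,\infty)$. Also $\Phi(0)\ge\theta$. On $[0,r]$,
$$(e^{-z_+t}\Phi')'=-z_+e^{-z_+t}\tfrac{d}{dt}g(\phi(t-r))\le0,$$
so $\Phi$ attains its minimum over $[0,r]$ at an endpoint. Thus $\Phi\ge\ell$, and hence $\phi\ge\ell$, on $[0,\infty)$. Therefore $\ell\le m$, which forces $\ell=g(F(u_m))$.

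On $[0,r]$, the function $v=\phi'$ satisfies $v''-cv'-v\le0$ and $v(0)\ge0$. If $v(t_1)=0$ there, then $v\ge0$ on $[0,t_1]$. So $m$ is not attained in $[0,r]$.

Choose a minimizing sequence $t_n>r$ with $\phi'(t_n)\to0$ and $\liminf\phi''(t_n)\ge0$. Then $\limsup g(\phi(t_n-r))\le m<\min_{[m,\kappa]}g$, so $\phi(t_n-r)>\kappa$ for large $n$. By (5),
$$m\ge e^{-h}\kappa+(1-e^{-h})\ell=m_h\ge\theta,$$
a contradiction. ∎

## 4. A delay equation with a rising minimum

Fast waves are approximated by solutions of a first-order delay equation, as in [5]. We need one in which a local minimum rises when the delay increases. From now on, $\varrho$ is a smooth even probability density, supported in $[-1,1]$ and positive in $(-1,1)$.

**Lemma 6.** *For each $h>0$ there are a bounded smooth unimodal $f:\mathbb R\to\mathbb R$, a number $v_0<-1$ and a bounded open interval $\Pi\ni0$ with the following properties. We have $f=-1$ on $(-\infty,v_0]$, $f=0$ on $\Pi$, and $v(f(v)-v)<0$ for $v\neq0$. At $r=h$, the solution $v(t;r)$ of*
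$$v'=-v+f(v(t-r)),\qquad v(0)=v_0,\quad v\le v_0\text{ for }t\le0,$$
*satisfies:*

*(i) $v$ has a nondegenerate local minimum at a time $T^\circ$, and $f=\max f$ near $v(T^\circ)$;*

*(ii) $v$ takes the value $v(T^\circ)$ at exactly three other times $t_i<T^\circ$; at these times $v'(t_i)\ne0$, $v(t_i+h)\ne v(T^\circ)$, and $f$ is constant near $v(t_i+h)$;*

*(iii) $v(t)\in\Pi$ for $t\ge T_1^\circ:=T^\circ+h/2$;*

*(iv) $\partial_rv(T^\circ;h)>0$.*

*Proof.* **A step function.** Put $E=e^{-r}$ and $M=(1+e^{-h})/(1-e^{-h})$. For $0<a<1<b$ and large $N$, let $f_*$ take the values
$$-1,\ M,\ 0,\ -N\qquad\text{on}\qquad(-\infty,-b),\ (-b,-1),\ (-1,a),\ (a,\infty),$$
respectively. Put $v_0=-b-1$, and call $f_*(v(t-r))$ the forcing. We will choose the parameters so that the solution behaves as follows.

1. It crosses $-b$ with forcing $-1$, and cannot reach $-1$ until the forcing has switched to $M$. So it spends more than time $r$ in $(-b,-1)$. It crosses $-1$ at a time $s_0$ and peaks at $s_0+r$ with value $A_1=M-(M+1)E$.

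2. It crosses $a$ upward at $s_1$ with forcing $M$, and downward at $s_2<s_1+r$ with forcing $0$. Thus $e^{s_1-s_2}=\frac{a(M-A_1)}{(M-a)A_1}$. At $s_2+r$ it has a minimum $-B_1$, where
$$B_1=B(A_1),\qquad B(A):=\frac{NM(A-a)}{(M-a)A}-aE.$$

3. It crosses $-1$ downward at $s_3$ with forcing $-N$, dips just below $-b$, and crosses $-1$ upward at $s_4<s_3+r$ with forcing $0$. Thus $e^{s_3-s_4}=\frac{N-B_1}{(N-1)B_1}$. At $s_4+r$ it peaks with value
$$A_2=M\Big(1-\frac{N-B_1}{(N-1)B_1}\Big)-E-(M+1)\Big(\frac1b-\frac{N-B_1}{(N-b)B_1}\Big).$$

4. Stage 2 repeats with $A_2>a$ in place of $A_1$. This gives a second minimum $-B_2=-B(A_2)$, just below $-1$. After this brief excursion, $v$ stays in $(-1,0)$.

The extremal values come from $v(s+r)=Ev(s)+\int_{s-r}^se^{\tau-s}f_*(v(\tau))\,d\tau$.

To choose the parameters, take $r=h$, so that $A_1=1$. First set $b=B_1$, so that the last term of $A_2$ vanishes. For large $N$ there is $a_N<1$, with $a_N\to1$, at which $B_1=N/(1+(N-1)E)$. At this value $s_4-s_3=r$, $A_2=1$ and $B_2=B_1>1$. As $a$ increases, $B_1$, $A_2$ and $B_2$ decrease, and $B_2$ reaches $1$ at some $a^*<1$. Fix $a$ slightly below $a^*$, and then $b$ slightly below $B_1$. We obtain
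$$a<A_2<1,\qquad1<B_2<b<B_1<1/E,\qquad s_4-s_3<r.$$

For large $N$, both excursions above $a$ are short, because $a\to1$. The dip below $-b$ changes the forcing only near the time $s_2+2r=s_3+r+O(1/N)$, when $v\in(-1,a)$. Hence stages 1–4 hold for $r$ near $h$. Every threshold is crossed transversally, at a time when the forcing is locally constant.

Let dots denote $r$-derivatives at $r=h$. We have $\dot A_1=(M+1)E$ and
$$\dot B_j=aE+B'(A_j)\dot A_j,\qquad \dot A_2=E+\frac N{B_1^2}\Big(\frac M{N-1}-\frac{M+1}{N-b}\Big)\dot B_1\le E-E^2\dot B_1.$$
Since $B'(A_j)\to\infty$ as $N\to\infty$, we get $\dot B_2<0$ for large $N$.

Since $B_2-1$ is as small as we please, the three earlier crossings of $-B_2$ are close to $s_0,s_3,s_4$. One delay later, $v$ is close to $A_1$, to a point of $(-1,0)$, and to $A_2$, respectively. This gives (ii) for $f_*$.

**Smoothing.** Let $f(v)=\int f_*(v-\delta\omega)\varrho(\omega)\,d\omega$ and $\Pi=(-1+\delta,a-\delta)$. Let $\tau_i$ be the threshold crossing times above, and $j_i$ the corresponding jumps of $f_*(v(t))$. For small $\delta$, the new solution is
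$$v(t)=-1-be^{-t}+\sum_ij_i\int\big(1-e^{\tau_i(\omega)+r-t}\big)_+\varrho(\omega)\,d\omega,\tag{6}$$
where $\tau_i(\omega)$ is the crossing time of the threshold shifted by $\delta\omega$. Near any crossing, each bracket in (6) has a fixed strict sign. Induction on $i$ and the implicit function theorem therefore show that $\tau_i(\omega)\to\tau_i$ in $C^1$ as functions of $r$, uniformly in $\omega$, as $\delta\to0$.

Let $\tau_k+r$ be the time of the second minimum for $f_*$. In the short window in which the new forcing rises from $-N$ to $0$, we have $(e^tv')'>0$, and $v'$ changes sign. This gives (i). Properties (ii) and (iii) persist.

At the minimum, $\partial_rv=\partial_rv+(1+\dot\tau_k)\partial_tv$. In this combination, the $k$-th term of (6) contributes $O(\sup_\omega|\dot\tau_k(\omega)-\dot\tau_k|)=o(1)$. The other terms converge to $-\dot B_2>0$. This gives (iv). ∎

## 5. The base equation

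Choose $\kappa$ so large that
$$\kappa+\min f\ge1,\qquad1+(1-e^{-h})(\kappa+\max f+1)<\kappa+v_0.\tag{7}$$
For small $\theta>0$, let $g_0$ be smooth, equal to $2u$ on $[0,\theta/2]$, nondecreasing on $[0,\theta]$, and equal to $\kappa+f(u-\kappa)$ on $[\theta,\infty)$. Then $g_0$ satisfies (H), and $c_\#$ does not depend on $\theta$.

We also consider $g=g_0+\eta$, where $0\le\eta\le\varepsilon$, $\eta=0$ on $[0,\theta]$, and $\eta$ is constant on $\kappa+\Pi$. Let $\kappa_\eta$ be the value of $g$ on $\kappa+\Pi$. For small $\varepsilon$ it is the positive equilibrium.

**Lemma 7.** *Let $\phi$ be a wave of such a $g$ satisfying (H). Let $t_*$ be the first time that $\phi=\kappa+v_0$, and put $V(t)=\phi(t_*+z_+t)-\kappa$. As $\theta,\varepsilon\to0$, uniformly over all waves, $c\to\infty$ and $V\to v$ locally uniformly on $[0,\infty)$. The convergence is in $C^2_{\rm loc}$ if $\eta=0$. For small $\theta,\varepsilon$ we have $V(t)\in\Pi$ for all $t\ge T_1^\circ$, so $\phi(+\infty)=\kappa_\eta$.*

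*Proof.* We have $g\ge1$ on $[\theta,\infty)$, so $m_h\ge1$. By Lemmas 2 and 5 at level $1$, the wave increases up to $1$ and never returns below it. With $\phi(0)=\theta$, (3) gives
$$\theta\ge\int_r^\infty K(-s)\,ds=\frac{e^{-z_+r}}{z_+(z_+-z_-)}.$$
Hence $c\to\infty$ and $\nu:=z_+^{-2}\to0$.

By (5) and (7), $t_*>r$. Since $r/z_+=(1-\nu)h$, equation (4) becomes
$$V'(t)+V(t)=\int_0^\infty e^{-s}f\big(V(t-h+\nu(h+s))\big)\,ds+O(\sup\eta),\qquad t\ge0.\tag{8}$$
The functions $V$ are uniformly Lipschitz, so $V\to v$ by Arzelà–Ascoli and uniqueness. If $\eta=0$, differentiating (8) gives $C^2_{\rm loc}$ convergence.

Choose a compact interval $\Pi'\subset\Pi$ whose interior contains $0$ and $v([T_1^\circ,\infty))$. Then $V$ lies in its interior on $[T_1^\circ,T_1^\circ+h]$. At a first later time with $V\in\partial\Pi'$, the integrand in (8) vanishes for $s\le(1-\nu)h/\nu$. So $V'=-V+o(1)$ points strictly inward, which is impossible. ∎

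For $g_0$ we may take $\Lambda=\max f'$ and $\mu=1$ in Lemma 3, once $\theta$ is small. So all its waves are tame. By Proposition 4, its speed set is $[c_0,\infty)$ with $c_0>c_\#$, and the unique wave $\phi_0$ of speed $c_0$ is pushed. By Lemma 7, $(g_0,\phi_0)$ inherits (i)–(iii) of Lemma 6, with delay $r_0=c_0h$. Denote the corresponding times by
$$t_1<t_2<t_3<T<T_1<T+r_0,$$
and put $x_0=\phi_0(T)$.

**Shooting coordinates.** On a half-line $t\le t_0$ where $\phi(t-r)\le\theta/2$, every wave has the form
$$\phi=Ae^{\lambda_1t}+Be^{\lambda_2t},\qquad B\ge0,\tag{9}$$
with $B=0$ exactly when it is pushed. To see this, put $B=\lim_{-\infty}e^{-\lambda_2t}\phi$ and choose $A$ to match $\phi$ at $t_0$. Let $d$ be the difference of the two sides, multiplied by $e^{-\lambda_2t}$. It vanishes at $-\infty$ and at $t_0$, and
$$d''+(2\lambda_2-c)d'+2e^{-\lambda_2r}\big(d(t-r)-d(t)\big)=0.$$
This fails at the leftmost point of a positive global maximum or a negative global minimum. So $d=0$.

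For small $\theta$ we have $e^{-\lambda_1r}<1/2$ for all $c\ge c_0$. Let $\phi_{c,p}$ equal
$$\theta\big((1-p)e^{\lambda_1t}+pe^{\lambda_2t}\big)\qquad\text{for }t\le0,$$
and solve (2) for $t\ge0$. For $(c,p)$ near $(c_0,0)$ with $p\ge0$, it solves (2) on $\mathbb R$. For $g=g_0$ we have $\phi_{c_0,0}=\phi_0$. Define
$$\sigma^\eta(c,p)=\phi_{c,p}'(0)-z_-\theta-\int_{-r}^{T_1}e^{-z_+(s+r)}g(\phi_{c,p}(s))\,ds-\kappa_\eta\int_{T_1}^\infty e^{-z_+(s+r)}ds.$$
For $t\ge T_1+r$, as long as $\phi_{c,p}(t-r)$ stays in $\kappa+\Pi$,
$$\phi_{c,p}(t)=\kappa_\eta+\alpha(c,p)e^{z_-t}+\frac{\sigma^\eta(c,p)}{z_+-z_-}e^{z_+t}.\tag{10}$$
Consequently, for $(c,p)$ near $(c_0,0)$, $p\ge0$ and small $\varepsilon$,
$$\phi_{c,p}\text{ is a wave}\iff\sigma^\eta(c,p)=0.\tag{11}$$
Indeed, $\phi_{c,p}$ is close to $\phi_0$ on compact sets. If $\sigma^\eta=0$, then (10) keeps it in $\kappa+\Pi$. If it is a wave, Lemma 7 keeps it there, so $\sigma^\eta=\Sigma[\phi_{c,p}]=0$.

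Let $X^\eta(c,p)$ be the minimum of $\phi_{c,p}$ near $T$. Write $\sigma_c,\sigma_p,X_c,X_p$ for the partial derivatives of $\sigma^0$ and $X^0$ at $(c_0,0)$.

**Lemma 8.** *For small $\theta$ we have $\sigma_c>0$, $X_c>0$ and $\sigma_p<0$. With $\gamma=\sigma_c/X_c$, we also have $\sigma_p-\gamma X_p<0$.*

*Proof.* Apply Lemma 3 to the pairs $(\phi_0,\phi_{c,0})$ and $(\phi_{c_0,p},\phi_0)$, and let $c\downarrow c_0$ and $p\downarrow0$. For $t>0$ this gives, at $(c_0,0)$,
$$\partial_c\phi_{c,p}(t)\ge\theta\lambda_1'(c_0)\Omega(t),\qquad-\partial_p\phi_{c,p}(t)\ge\theta(\lambda_1-\lambda_2)\Omega(t).$$
Taking $t=T$ gives $X_c>0$. Differentiating (10) and letting $t\to\infty$ gives $\sigma_c>0>\sigma_p$.

So $\sigma^0=0$ defines a smooth branch $p(c)$, consisting of waves for $c\ge c_0$. Along it, $dX^0/dc=(\sigma_p-\gamma X_p)X_c/\sigma_p$ at $c_0$. We must show that this derivative is positive.

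Rescale the branch as in Lemma 7, and let $W=\partial_\nu V$ at $c=c_0$. Then $W(0)=0$. With $\tau=t-h+\nu(h+s)$, (8) gives
$$W'+W=\int_0^\infty e^{-s}f'(V(\tau))\big[W(\tau)+(h+s)V'(\tau)\big]\,ds.$$
Here $f'(V(\tau))=0$ outside $[0,T_1^\circ]$. Let $\beta=4\max|f'|$ and $\|W\|=\sup_{[0,T_1^\circ]}e^{-\beta t}|W|$. For $\beta\nu\le1/2$, the equation gives $\|W\|\le\frac12\|W\|+C$, with $C$ independent of $\theta$. Hence, as $\theta\to0$, $W$ converges uniformly on $[0,T_1^\circ]$ to the solution of
$$W'+W=f'(v(t-h))\big[W(t-h)+(1+h)v'(t-h)\big],\qquad W(0)=0.$$
That solution is $-(1+h)\partial_rv$. By Lemma 6(iv), $dX^0/d\nu<0$ for small $\theta$. Since $\nu$ decreases with $c$, the lemma follows. ∎

Fix such a $\theta$, also so small that $e^{-(1-\nu)h}<1-\nu$ for $c$ near $c_0$. This is used in Section 7.

## 6. Proof of Theorem 1

If $\mathcal K$ is a point, then $\mathcal F$ is a half-line and $g_0$ works. Otherwise normalize so that $\min\mathcal K=-2$ and $\max\mathcal K=-1$. Then $[-1,\infty)\subset\mathcal F\subset[-2,\infty)$.

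### 6.1 The effect of a layer

Choose small disjoint closed intervals $I_1,\dots,I_4$, centred at $t_1,t_2,t_3,T$, such that:

- $\phi_0'\ne0$ on $I_1,I_2,I_3$, and $\phi_0''>0$ on $I_4\subset(T_1-r_0,T_1)$;
- no $I_i+r_0$ meets any $I_k$;
- $g_0$ is constant near each set $\phi_0(I_i+r_0)$.

Choose $d>0$ so that $|\phi_0-x_0|>4d$ off the interiors of the $I_i$, and $g_0=\max g_0$ on $[x_0-d,x_0+d]$. Let $\mathcal M_\varepsilon$ be the set of continuous nondecreasing $\eta\le\varepsilon$ that vanish for $u\le x_0-d$ and are constant for $u\ge x_0+d$. It is closed and convex in the sup norm. For small $\varepsilon$ and smooth $\eta\in\mathcal M_\varepsilon$, the function $g_0+\eta$ satisfies (H).

**Lemma 9.** *For $(c,p)$ near $(c_0,0)$, small $\varepsilon$ and $\eta\in\mathcal M_\varepsilon$,*
$$\sigma^\eta(c,p)=S^\eta(c,p)+\int J^\eta(c,p,\zeta)\big[\eta(\infty)-\eta(X^\eta(c,p)+\zeta^2)\big]\,d\zeta.\tag{12}$$
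*The functions $S^\eta$, $X^\eta$ and $J^\eta>0$ are smooth, and $S^0=\sigma^0$. In every $C^k$ norm they depend continuously on $\eta$, with $\mathcal M_\varepsilon$ carrying the sup norm. The function $J^\eta$ is defined for $\zeta^2\le2d$, and the bracket vanishes elsewhere.*

*Proof.* By Gronwall's inequality, $\phi=\phi_{c,p}$ is $C^2$-close to $\phi_0$ on $[-r,T_1]$. Up to a smooth function of $(t,c,p)$ that is independent of $\eta$, $\phi(t)$ equals
$$-\int_{-r}^{t-r}G(t-r-s)\big[g_0(\phi(s))+\eta(\phi(s))\big]ds,\qquad G(t)=\frac{e^{z_+t}-e^{z_-t}}{z_+-z_-}.$$
Call a function *regular* if it is smooth in $(t,c,p)$ and depends continuously on $\eta$ in every $C^k$. We show, by induction in time steps of length $r_0/2$, that for $t\le T_1$:

- $\phi(t)$ is regular where $t-r\notin\bigcup I_i$;
- $g_0(\phi(t))$ is regular everywhere.

The $g_0$ term in the integral is regular by the induction hypothesis. Off the intervals $I_i$, the function $\eta(\phi(s))$ is locally constant, equal to $0$ or $\eta(\infty)$. If $t-r\notin\bigcup I_i$, what remains are integrals over whole intervals $I_i$ with $i\le3$. On these, $\phi$ is regular and $\phi'\ne0$, so we substitute $u=\phi(s)$. The integrand becomes $\eta(u)$ times a regular function, and $\eta$ is constant near the endpoints. Thus no derivative falls on $\eta$, and the first statement follows. The second follows because $g_0(\phi(t))$ is constant near the excluded times.

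Define $S^\eta$ like $\sigma^\eta$, but with $\eta(\phi(s))$ replaced by $\eta(\infty)$ on $I_4$. It is regular by the same argument. The remainder is
$$\int_{I_4}e^{-z_+(s+r)}\big[\eta(\infty)-\eta(\phi(s))\big]ds.$$
On $I_4$, $\phi$ is regular with a nondegenerate minimum. The substitution $\phi(s)=X^\eta+\zeta^2$ gives (12). ∎

### 6.2 Abel equations

For functions $q$ that vanish near $+\infty$, put $\mathcal Aq(y)=\int_{\mathbb R}q(y+\zeta^2)\,d\zeta$. Polar coordinates give $\mathcal A^2q(y)=\pi\int_y^\infty q$, so $\mathcal A$ is injective. The following is Volterra's classical argument.

**Lemma 10.** *Let $j$ be smooth and positive on $[-4,1]\times[-3,3]$. Let $e$ be smooth on $[-4,1]$ and vanish for $y\ge0$. Then there is a unique smooth $q$ on $[-4,\infty)$, vanishing for $y\ge0$, with*
$$\mathcal Bq(y):=\int j(y,\zeta)\,q(y+\zeta^2)\,d\zeta=e(y)\qquad(-4\le y\le1).$$
*It depends continuously on $(j,e)$ in $C^\infty$.*

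*Proof.* We have $\mathcal{AB}q(y)=\int_y^1k(y,u-y)q(u)\,du$, where
$$k(y,\tau)=\tfrac12\int_0^{2\pi}j\big(y+\tau\cos^2\vartheta,\sqrt\tau\sin\vartheta\big)\,d\vartheta.$$
This is a smooth even function of $\sqrt\tau$, hence smooth in $\tau\ge0$. Also $k(y,0)=\pi j(y,0)>0$. So the equivalent equation $(\mathcal{AB}q)'=(\mathcal Ae)'$ is a Volterra equation of the second kind with smooth data. ∎

We also need a model profile. The function $q_*(y)=\frac2\pi\sqrt{(-y)_+}$ satisfies $\mathcal Aq_*=(-y)_+$. Define $Q_0$ by
$$Q_0'=\beta_0\cdot(\varrho*q_*)',\qquad Q_0(+\infty)=0.$$
Here $\beta_0$ is smooth, equals $0$ on $(-\infty,-5]$ and $1$ on $[-2,\infty)$, and lies strictly between $0$ and $1$ elsewhere. Then $Q_0'<0$ on $(-5,1)$ and $Q_0'=0$ elsewhere. Since $\mathcal A$ is positive and commutes with convolution:

- $m:=-\mathcal AQ_0'$ takes values in $[0,1]$, equals $1$ exactly on $[-2,-1]$, and tends to $0$ at $\pm\infty$;
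- $Z_0(y):=y+\mathcal AQ_0(y)$ is negative for $y<-2$, zero on $[-2,-1]$, and positive for $y>-1$.

The sets $([-2,-1]\cap\mathcal F)\setminus\mathcal K$ and $[-2,-1]\setminus\mathcal F$ are open and disjoint. Choose a smooth $Z_1$ that is positive on the first, negative on the second, and zero elsewhere. Then $Z=Z_0+\varepsilon Z_1$ satisfies
$$\{Z\ge0\}=\mathcal F,\qquad\{Z=0\}=\mathcal K.\tag{13}$$

### 6.3 Construction of the layer

Put $\rho=\varepsilon^4$ and $J_0=J^0(c_0,0,0)$. Given $\eta\in\mathcal M_\varepsilon$, let $c_1$ be the zero of $S^\eta(\cdot,0)$ near $c_0$, and set
$$x_1=X^\eta(c_1,0),\qquad Y(c,p)=\frac{X^\eta(c,p)-x_1}\rho,\qquad\iota(\xi)=c_1+\frac{\rho\,\xi}{X_c}.$$
Let $c(y)$ be the inverse of the increasing function $Y(\cdot,0)$. Define
$$j(y,\zeta)=\frac{J^\eta(c(y),0,\sqrt\rho\,\zeta)}{J_0},\qquad R(y)=Z\big(\iota^{-1}(c(y))\big)-\frac{S^\eta(c(y),0)}{\gamma\rho}.$$
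By Lemma 9, as $\varepsilon\to0$, both $\iota^{-1}(c(y))$ and $S^\eta(c(y),0)/(\gamma\rho)$ tend to $y$. So $R\to\mathcal AQ_0$, and also $j\to1$. These limits hold in $C^\infty$ on compact sets, uniformly in $\eta\in\mathcal M_\varepsilon$.

Fix smooth cutoffs $\beta_1,\beta_2$ with $\beta_1=0$ for $y\le-4$, $\beta_1=1$ for $y\ge-3$, $\beta_2=1$ for $y\le-\frac12$, and $\beta_2=0$ for $y\ge0$. Solve $\mathcal Bq=\beta_2(R-\mathcal BQ_0)$ by Lemma 10, and put $Q=Q_0+\beta_1q$. Then
$$\mathcal BQ=R\quad\text{on }[-3,-\tfrac12].\tag{14}$$
The correction $\beta_1q$ is supported in $[-4,0]$ and tends to $0$ in $C^1$. So $Q$ is nonincreasing for small $\varepsilon$. Define
$$\tilde\eta(u)=\frac{\gamma\sqrt\rho}{J_0}\Big[Q(-\infty)-Q\Big(\frac{u-x_1}\rho\Big)\Big].$$
This function is smooth and of size $O(\varepsilon^2)$, and it belongs to $\mathcal M_\varepsilon$ for small $\varepsilon$.

For fixed $\varepsilon$, the map $\eta\mapsto\tilde\eta$ is continuous. Its image is uniformly Lipschitz, hence relatively compact. Schauder's theorem gives a fixed point $\eta$. Put $g=g_0+\eta$. Then $g$ is smooth and satisfies (H), and by Lemma 7 all its waves are wavefronts. By (12),
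$$\sigma^\eta=S^\eta+\frac{\gamma\rho}{J_0}\int J^\eta(c,p,\sqrt\rho\,\zeta)\,Q(Y+\zeta^2)\,d\zeta.\tag{15}$$
Together with (14), this gives the exact identity
$$\sigma^\eta(c,0)=\gamma\rho\,Z(\iota^{-1}(c))\qquad\text{whenever }Y(c,0)\in[-3,-\tfrac12].\tag{16}$$

### 6.4 Identification of all waves

Let $\mathcal U=[c_0-\delta_1,c_0+\delta_1]\times[-\delta_2,\delta_2]$. We choose $\delta_2$ small, then $\delta_1$, and then $\varepsilon$.

Differentiate (15) in $(c,p)$. The term containing $\nabla J^\eta$ is $O(\sqrt\rho)$. On the support of the integrand, $\rho\zeta^2\le|X^\eta-x_1|+\rho$, so $J^\eta$ is close to $J_0$ there. Also $Q'\le0$, and $\mathcal AQ'\to-m$ uniformly on $\mathbb R$. Hence, on $\mathcal U$,
$$\partial_c\sigma^\eta=\sigma_c\,(1-m(Y))+o(1),\qquad\partial_p\sigma^\eta=\sigma_p-\gamma\,m(Y)X_p+o(1),$$
where $o(1)\to0$ uniformly as $\delta_1,\delta_2,\varepsilon\to0$.

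By Lemma 8 and $0\le m\le1$, we get $\partial_p\sigma^\eta<0$ on $\mathcal U$. We also get $\partial_c\sigma^\eta>0$ wherever $Y\notin[-3,-\frac12]$. With (16), it follows that $\sigma^\eta(c,0)$ has the sign of $Z(\iota^{-1}(c))$ for all $|c-c_0|\le\delta_1$. The order of our choices also ensures $\sigma^\eta(c,\delta_2)<0$ for these $c$.

*Speeds $c\le c_0+\delta_1$.* By Lemma 1(b), any sequence of waves with $\varepsilon\to0$ and $\limsup c\le c_0$ converges to $\phi_0$, and its speeds converge to $c_0$. By (9), for small $\delta_1$ and then small $\varepsilon$, every wave of $g$ with $c\le c_0+\delta_1$ is therefore some $\phi_{c,p}$ with $(c,p)\in\mathcal U$ and $p\ge0$. In particular there are no waves with $c<c_0-\delta_1$. For $|c-c_0|\le\delta_1$, (11) and monotonicity in $p$ give
$$c\in\mathcal C\iff\sigma^\eta(c,0)\ge0,\qquad c\in\mathcal P\iff\sigma^\eta(c,0)=0.$$

*Speeds $c\ge c_0+\delta_1$.* Here $\Sigma[\phi_{c,0}]>0$. For large $c$ this follows from $\Sigma[\phi_{c,0}]\ge\theta\lambda_1-\max g/z_+$. On the remaining compact range it holds for $g_0$ by Proposition 4, and hence for $g$ when $\varepsilon$ is small. So $c\in\mathcal C$ by Lemma 1(c), and $c\notin\mathcal P$ by (9).

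With (13), this proves $\mathcal C=\iota(\mathcal F)$ and $\mathcal P=\iota(\mathcal K)$.

### 6.5 Examples with one critical point

Take $\mathcal F$ with $n$ components, none a point, and $\mathcal K=\partial\mathcal F$. Choose a speed near $c_0$ in the interior of each component of $\mathcal C$, and one speed in each gap.

At the interior speeds, $\sigma^\eta(c,0)$ is small and positive. By (10), $\phi_{c,0}$ leaves $\kappa+\Pi$ through its upper end. At that time $\Phi\ge\kappa+\sup\Pi$. The integral in (4) is then $\kappa_\eta+O(e^{-z_+r})$, which is smaller when $\theta$ and $\varepsilon$ are small. Hence $\Sigma(c)>0$.

Let $u_m=x_0+d$. Choose a smooth $g_1$, bounded together with its derivative, that vanishes on $[0,\theta/2]$ and has $g_1'>0$ on $(\theta/2,u_m)$ and $g_1'<0$ on $(u_m,\infty)$. For small $\varepsilon'>0$, the function $g+\varepsilon'g_1$ satisfies (H) and has exactly one critical point. The inequalities $\Sigma(c)>0$ persist, so the chosen interior speeds remain in $\mathcal C$. The chosen gap speeds remain outside $\mathcal C$ by Lemma 1(b). ∎

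## 7. Proof of Theorem 2

Write $\kappa$ for $\kappa_\eta$. In this section extend $g$ by $2u$ to $u<0$; this does not affect nonnegative solutions. Then $g''$ is bounded, and $g=\kappa$ near $\kappa$.

Let $\phi$ be a pushed wavefront of speed $c$. It is $O(e^{\lambda_1\xi})$ at $-\infty$, and $\phi-\kappa=O(e^{z_-\xi})$ at $+\infty$. Since
$$\chi_2(|z_-|,c)=2e^{-(1-\nu)h}-2(1-\nu)<0,$$
we can choose $0<\mu<|z_-|$ with $\chi_2(\mu,c)<0$. In particular $\mu<\lambda_1$. Put $\omega(\xi)=e^{-\mu|\xi|}$. Let $\mathcal X$ be the space of continuous $V$ on $[-h,0]\times\mathbb R$ with $V/\omega\to0$ at infinity, normed by $\sup|V|/\omega$.

**The linearization.** In the frame $\xi=x+ct$, it is
$$v_t=v_{\xi\xi}-cv_\xi-v+a(\xi)v(t-h,\xi-r),\qquad a(\xi)=g'(\phi(\xi-r)).$$
Let $\mathcal T$ be its time-$h$ map on $\mathcal X$. Split $a=a_0+a_1$ into continuous functions, with $0\le a_0\le2$, $a_0=0$ for $\xi\ge0$, and $a_1$ compactly supported.

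For the coefficient $a_0$, the function $e^{-\delta t}\omega$ is a supersolution for small $\delta>0$. This follows from $\chi_2(\mu,c)<0$, from $\mu^2+c\mu-1<0$, and from the concave corner of $\omega$ at $0$. So the corresponding time-$h$ map has spectral radius less than $1$. The contribution of $a_1$ is compact, by parabolic smoothing and Gaussian decay.

We can therefore choose $\vartheta\in(e^{-2\mu ch},1)$ such that $\mathcal T$ has no spectrum on $|z|=\vartheta$, and its spectral projection $P$ for $|z|>\vartheta$ has finite rank. Compactly supported functions are dense in $\mathcal X$. So there is a finite-dimensional space $D$ of such functions that $P$ maps isomorphically onto its range.

**Two fronts.** In the spirit of [6], we seek, for $t\ge t_0-h$ with $t_0$ large,
$$u=U+\check U-\kappa,\qquad U(t,x)=\phi(x+ct)+v(t,x+ct),\qquad\check U(t,x)=U(t,-x),$$
with $|v|\le\omega$. For $x\le0$ we have $|\check U-\kappa|\le Ce^{-2\mu ct}e^{\mu\xi}$, so $g(\check U)=\kappa$ there. Hence $u$ solves (1) provided that
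$$U_t-U_{xx}+U=\big[g(U)+\mathcal E\big](t-h,x),\qquad\mathcal E=\mathbf 1_{x\le0}\,\big(g(u)-g(U)\big).$$
There is a fixed $\xi_0$ such that $\mathcal E=0$ for $\xi\ge\xi_0$, because for such $\xi$ and $x\le0$ both $u$ and $U$ are close to $\kappa$. For $\xi\le\xi_0$ we have $e^{\mu\xi}\le C\omega(\xi)$. So, in the weighted norm, both $\mathcal E$ and its Lipschitz constant with respect to $v$ are $O(e^{-2\mu ct})$.

The segments $V_n=v(t_0+nh+\cdot,\cdot)\in\mathcal X$ must therefore satisfy
$$V_{n+1}=\mathcal TV_n+N_n(V_n).$$
Here $\|N_n(0)\|\le Ce^{-2\mu ct_0}\vartheta^n$, and on the ball of radius $\delta$ the Lipschitz constant of $N_n$ is at most $C(\delta+e^{-2\mu ct_0})$.

**The initial datum.** Using cutoffs, choose a continuous $\phi_L\ge0$ that equals $\phi$ on $[-L,L]$, $0$ on $(-\infty,-L-1]$ and $\kappa$ on $[L+1,\infty)$. Since $\mu<\min(\lambda_1,|z_-|)$, the function $V^*=\phi_L-\phi$ tends to $0$ in $\mathcal X$ as $L\to\infty$.

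We use the Lyapunov–Perron method, with the sequence norm $\sup_n\vartheta^{-n}\|V_n\|$. Given $(f_n)$ of finite norm, the solution of
$$V_{n+1}=\mathcal TV_n+f_n,\qquad V_0=V^*+w,\quad w\in D,$$
has finite norm exactly when $PV_0=-\sum_{n\ge0}\mathcal T^{-n-1}Pf_n$. This determines $w$, and
$$\|w\|+\|(V_n)\|\le C\big(\|V^*\|+\|(f_n)\|\big).$$
Substituting $f_n=N_n(V_n)$ gives a contraction of the ball of radius $\delta$, if we take $\delta$ small, then $L$ large, and then $t_0$ large.

Consider its fixed point. The function $w$ is $O(\delta)$ and is supported in a fixed compact set, on which $\phi_L=\phi$ is bounded away from zero. So $U\ge0$ initially. If $c(t_0-h)>L+1$, then initially $\check U=\kappa$ for $x\le0$. The initial segment of $u$ is thus even, nonnegative and compactly supported.

Finally, $\|V_n\|\le\delta\vartheta^n$, so $\sup_x|u(t,x)-\phi(ct-|x|)|\to0$ exponentially. Shifting time by $t_0$ and translating $\phi$ completes the proof. ∎
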